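# Trapped Bose-Fermi mixtures from weak coupling to unitarity: Critical atom numbers for spontaneous symmetry breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

Demixing and spontaneous symmetry breaking in a trapped Bose-Fermi mixture along the weak-coupling to unitarity crossover have been studied numerically, for selected parameters and with radial symmetry imposed in the spherical trap. We determine analytically the ground state of the same crossover functional for minority bosons in a large trap, keeping the gradient terms and assuming no symmetry. We derive conditions for demixing and for the expulsion of the bosons from the center. For sufficiently strong inter-species repulsion the expelled bosons form a film inside the Fermi cloud.

In a spherical trap the film is an open cap, which breaks rotational symmetry, for $N_B<N_c\propto N_F^{8/9}$. The order parameter is $1-N_B/N_c$. In a cigar-shaped trap the film occupies one end, breaking parity, for $N_B<N_c\propto N_F^{22/27}$, and splits discontinuously into two equal parts above $N_c$. Both critical numbers, with their prefactors, follow from matching upper and lower bounds on the energy and are asymptotically exact. The results are applied to the $^7$Li-$^6$Li mixture.

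## I. INTRODUCTION

Phase separation in a repulsive Bose-Fermi mixture was predicted shortly after the first experiments on trapped condensates [1,2]. The local-density profiles of such mixtures have since been classified [3], the interface tension has been calculated [4], and the interface has been probed experimentally [5]. Less is known about when the ground state loses the symmetry of the trap. Nygaard and Mølmer [6] gave numerical evidence for parity breaking in an elongated trap, and described the separated phase in an isotropic trap as rotationally symmetric.

Gautam and Adhikari [7] extended the problem to arbitrary intra-species coupling with analytic crossover chemical potentials. They found numerically demixing, a swap of the Bose and Fermi positions, and two examples of parity breaking in a cigar-shaped trap. Their spherical calculations were restricted to radial functions, and the boundary of the symmetry-broken phase was not determined in either trap.

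The closest analytical results concern Bose mixtures. For two Gross-Pitaevskii (GP) condensates with equal or asymptotically equal self-interactions, symmetry breaking has been proved in the sharp-interface limit [8,9]. Edler *et al.* [10] showed that a bubble with an enhanced Lee-Huang-Yang (LHY) energy in a three-component Bose gas can float between the center and the surface of its host, breaking spherical symmetry. Their "arrested buoyancy" is also the mechanism at work here. They treated a small uniform bubble analytically and larger bubbles numerically, without obtaining the atom number at which the symmetry returns.

In this paper we obtain that number for the model of Ref. [7] in both traps, together with the shape of the ground state and the order parameter. To our knowledge these thresholds were unknown even at weak coupling. The results concern global minimizers of the functional in the limit of a large trap, and use no numerical simulation.

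Section II presents the model and the properties needed later. Section III gives the results and their derivation, first for demixing and then for the spherical and cigar-shaped traps. Section IV is a summary.

## II. ANALYTICAL MODEL ALONG THE CROSSOVER

The stationary equations of Ref. [7] are the Euler-Lagrange equations of

$$
E=\int d\mathbf r\,\big[|\nabla X|^2+e_B(n_B)+e_F(n_F)+g\,n_Bn_F+U(\lambda n_B+n_F)\big],\tag{1}
$$

at fixed $N_i=\int n_i\,d\mathbf r$. Here

$$
X=\Big(\sqrt{\tfrac{\hbar^2n_B}{2m_B}},\sqrt{\tfrac{\hbar^2n_F}{8m_F}}\Big),\qquad
U=\tfrac12m_F\omega_z^2(\Lambda^2\rho^2+z^2),
$$

$\rho$ is the distance from the $z$ axis, and $\Lambda=\omega_x/\omega_z\ge1$. The inter-species coupling is $g=2\pi\hbar^2a_{BF}/m_R>0$, with $m_R$ the reduced mass, and we write $g_B=4\pi\hbar^2a_B/m_B$. Equal trap frequencies correspond to $\lambda=m_B/m_F$, but any $\lambda>0$ is allowed. A ground state exists because all terms are nonnegative and weakly lower semicontinuous and the trap is confining.

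The energy densities are $e_i(n)=\int_0^n\mu_i$. In rescaled variables, the crossover functions of Ref. [7] with $\eta_B=4.7$ and $\eta_F=0.4$ are

$$
\mu_B=\frac{\hbar^2\eta_B}{m_B}n^{2/3}\,\frac{b^2+\alpha b^5}{Q_B},\qquad Q_B=1+\tfrac12\alpha b^3+\alpha b^5,\tag{2}
$$

$$
\mu_F=\frac{\hbar^2k_F^2}{2m_F}\,\frac{1+y+0.4\gamma y^2}{Q_F},\qquad Q_F=1+2y+\gamma y^2.\tag{3}
$$

The variables are $b^2=4\pi a_Bn^{1/3}/\eta_B$, $k_F=(3\pi^2n)^{1/3}$ and $y=4k_F|a_F|/3\pi$, and

$$
\alpha=\frac{64}{3\sqrt\pi}\Big(\frac{\eta_B}{4\pi}\Big)^{3/2}\simeq2.753,\qquad
\gamma=\frac{2-\frac3{20}(11-\ln4)}{0.6}\simeq0.930 .
$$

We allow $0<a_B\le\infty$ and $-\infty\le a_F\le0$. For $a_B=\infty$, and for $a_F=0$ or $-\infty$, the corresponding $\mu_i$ is proportional to $n^{2/3}$. Otherwise

$$
(n^{1/3}\mu_F')'<0,\quad (n^{1/2}\mu_F')'>0,\quad (n^{1/3}\mu_B')'>0,\quad 0<\mu_B'<\tfrac43g_B.\tag{4}
$$

To verify the Fermi inequalities, note that $n^{1/3}\mu_F'\propto M_F/Q_F^2$ with

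$$
M_F=2+5y+(4+1.6\gamma)y^2+3.4\gamma y^3+0.8\gamma^2y^4 .
$$

The ratios of the coefficients of $M_F$ to those of $Q_F^2$ are $2,\ 1.25,\ 0.94,\ 0.85,\ 0.8$. They decrease, which gives the first inequality. The second follows from

$$
\begin{aligned}
(M_F+2yM_F')Q_F-4yM_FQ_F'={}&2+3y+(10-6\gamma)y^2+(8+2\gamma)y^3\\
&+(8.4\gamma+2.4\gamma^2)y^4+4.6\gamma^2y^5+0.8\gamma^3y^6>0 .
\end{aligned}
$$

For bosons, $n^{1/3}\mu_B'\propto M_B/Q_B^2$ and $\mu_B'/g_B=M_B/(3b^2Q_B^2)$, with

$$
M_B=3b^2+5.25\alpha b^5+0.5\alpha b^7+1.5\alpha^2b^8+2\alpha^2b^{10}.
$$

One finds $b(M_B'Q_B-2M_BQ_B')=6b^2+\alpha b^5\mathcal P$, where

$$
\begin{aligned}
\mathcal P&=20.25-20.5b^2+9.375\alpha b^3-6\alpha b^5+1.5\alpha^2b^6-1.5\alpha b^7+\alpha^2b^8\\
&\ge(20-21b^2+9b^3)+b^3(16-17b^2+8b^3)+b^6(3-5b+7b^2).
\end{aligned}
$$

Each bracket is positive for $b\ge0$, which gives the third inequality. Finally,

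$$
4Q_B^2-M_B/b^2=1+1.25\alpha b^3(6b^2-1)+0.5\alpha^2b^6(4b^2-1)+4\alpha^2b^{10}.
$$

This is positive term by term for $b\ge1/2$, and positive for $b<1/2$ because then $\alpha b^3<0.35$.

Let $\nu(s)$ be the inverse function of $\mu_F$, with $\nu=0$ for $s\le0$, and let $P(s)=\int_0^s\nu$. By Eq. (4), $\nu$ is strictly convex and $\sqrt\nu$ is concave for $s>0$.

The pressures $P_i(n)=n\mu_i-e_i$ satisfy $P(s)=P_F(\nu(s))$ and

$$
P_i(n)/n^{5/3}=\int_0^1x^{2/3}\,(nx)^{1/3}\mu_i'(nx)\,dx .
$$

Hence the ratio

$$
\Pi(n)=P_B(n)/P_F(\lambda n)\tag{5}
$$

has $\Pi'>0$, unless both gases are scale invariant.

We define $\mu_0$ and the local chemical potential $s(\mathbf r)=\mu_0-U(\mathbf r)$ by

$$
N\equiv N_F+\lambda N_B=\int\nu(s)\,d\mathbf r .
$$

The *large-trap limit* is $R\equiv\sqrt{2\mu_0/m_F}/\omega_z\to\infty$ at fixed $\mu_0$, $\lambda$, $\Lambda$ and scattering lengths. For minority bosons $N_F\propto R^3$. Lengths are measured in a fixed microscopic unit, and $c,C$ denote positive constants independent of $R$.

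The energy per boson of a region of Bose density $n$ immersed in the Fermi gas is

$$
W(n,s)=\frac{e_B(n)+P(s)-P(s-gn)}{n}-\lambda s,\qquad W(0,s)=g\nu(s)-\lambda s.\tag{6}
$$

This extends the bubble energy of Ref. [10] to partial overlap. It diverges as $n\to\infty$ or $s\to-\infty$, so it attains a minimum $W_*$ on $n\ge0$, $s\le\mu_0$. Since $W(0,s)<0$ for small $s>0$, while $W\ge0$ for $s\le0$, every minimum has $s>0$.

Substitution in Eq. (1) gives the identity

$$
E=\mu_0N+W_*N_B-\int P(s)\,d\mathbf r+H,\qquad H=\int\big[|\nabla X|^2+w\big]\,d\mathbf r,\tag{7}
$$

$$
w=n_B\big[W(n_B,s)-W_*\big]+\big[e_F(n_F)-(s-gn_B)n_F+P(s-gn_B)\big].\tag{8}
$$

Both brackets in Eq. (8) are nonnegative, and the second vanishes only for $n_F=\nu(s-gn_B)$. The ground state therefore minimizes the nonnegative excess energy $H$.

Two facts are used in all trial states below.

- The background $n_B=0$, $n_F=\nu(s)$ has $w=0$ and gradient energy $O(R)$, because $\nu'^2/\nu\sim s^{-1/2}$ is integrable at the edge.
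- An error $\delta N=o(R^3)$ in $N$ can be removed by a smooth relative change $O(\delta N/R^3)$ of the background, in a boson-free region of size proportional to $R$. Since $w$ is quadratic there, this costs $O(\delta N^2/R^3+R)$.

## III. ANALYTICAL RESULTS

### A. Demixing and position swapping

For $R\ll N_B\ll R^3$, the minima of $W$ determine the state of almost all bosons. To see this, take $(n,s)$ near a minimum, with $n>0$ and $s<\mu_0$. Place the bosons at density $n$ in a ball centered where $s(\mathbf r)=s$, with Fermi density $\nu(s-gn)$, and join the ball to the background across a wall of unit thickness. Then

$$
H\le N_B\,[W(n,s)-W_*+o(1)]+O(N_B^{2/3}+R+N_B^2/R^3).
$$

The ground state thus has $H=o(N_B)$. By Eq. (8), all but $o(N_B)$ bosons lie where $(n_B,s)$ is arbitrarily close to a minimum of $W$.

A minimum with $n=0$ describes dissolved (mixed) bosons, and one with $n>0$ describes a separate (demixed) Bose-rich phase. The bosons are at the center if $s=\mu_0$ and are expelled from it if $s<\mu_0$. With $s_0$ defined by $g\nu'(s_0)=\lambda$, we have the following results.

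**(i)** If $g_B<\lambda g$ and $\mu_0>s_0$, every minimum has $n>0$, whatever the value of $a_F$.

**(ii)** If $\Pi(\infty)>1$ and $\mu_0$ is large enough, every minimum has $s<\mu_0$.

**(iii)** Suppose that $\Pi(0)<1<\Pi(\infty)$, and define $n_*$ and $s_*$ by

$$
P_B(n_*)=P_F(\lambda n_*),\qquad s_*=\mu_F(\lambda n_*).\tag{9}
$$

Let $g_B\le\lambda g/2$. For $\mu_0\le s_*$ the bosons are at the center. For $\mu_0>s_*$ the only minimum is $(n_*,s_*)$. It is nondegenerate and describes a pure Bose phase, $gn_*>s_*$. The statement for $\mu_0>s_*$ also holds for $a_B=\infty$ if $g$ is large enough.

To prove (i), note that $s_0$ minimizes $W(0,s)$ and that

$$
W(n,s_0+gn/2)=W(0,s_0)+\tfrac12(g_B-\lambda g)n+o(n).
$$

If the GP or LHY function is used in place of Eq. (2), the threshold $g_B=\lambda g$ is sharp. In that case $e_B\ge g_Bn^2/2$, and strict convexity of $\nu$ gives $W(n,s)>W(0,s-gn/2)+(g_B-\lambda g)n/2$ for $n,s>0$.

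For (ii), let $s>0$. When $gn\le s$, convexity of $P$ gives

$$
W\ge gP(s)/s-\lambda s.\tag{10}
$$

When $gn\ge s$, $W$ equals $W_p=[e_B(n)+P(s)]/n-\lambda s$. The minimum of $W_p$ over $n$ is at the density $n_s$ with $P_B(n_s)=P(s)$. Its derivative with respect to $s$ is $\nu(s)/n_s-\lambda$, which has the sign of $\Pi(n_s)-1$ and tends to a positive constant. Thus $\min_nW\to\infty$ as $s\to\infty$, which proves (ii).

For (iii), a stationary point of $W$ with $n>0$ satisfies

$$
\nu(s)-\nu(s-gn)=\lambda n,\qquad P_B(n)=\int_{s-gn}^s[\nu(s')-\nu(s-gn)]\,ds'.\tag{11}
$$

Suppose $gn\le s$. Then $\sqrt\nu$ lies above its chord, so the integral is at least $\lambda gn^2/3$. But Eq. (4) gives $P_B<2g_Bn^2/3\le\lambda gn^2/3$. Hence $gn>s$, and Eq. (11) reduces to Eq. (9), whose solution is unique because $\Pi'>0$.

By (i) and (ii), this point is the minimum over all $s$. If $\mu_0\le s_*$, a minimum with $s<\mu_0$ would be either another solution of Eq. (11) or the point $(0,s_0)$, and both are excluded.

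The Hessian at the minimum has entries $(W_{nn},W_{ns},W_{ss})=(\mu_B',-\lambda,\nu')/n_*$. It is positive definite because $\Pi'(n_*)>0$ is equivalent to

$$
\chi\equiv\nu'(s_*)-\lambda^2/\mu_B'(n_*)>0.\tag{12}
$$

For $a_B=\infty$, the derivative computed above shows that $W_p$ has a unique, negative minimum at $(n_*,s_*)$. Also $W\le W_p$ everywhere. The infimum of the right side of Eq. (10) tends to zero as $g\to\infty$, so for large $g$ the minimum of $W$ has $gn>s$ and coincides with that of $W_p$. This completes (iii).

Results (i) and (ii) together already imply that **rotational symmetry is broken** in a spherical trap for $R\ll N_B\lesssim R^2$. A radial ground state would have $u=\sqrt{n_B}\ge c$ at some $r_1\ge cR$, and hence

$$
cR^2\le r_1^2u(r_1)^2\le2\int_{r_1}^\infty r^2|uu'|\,dr\le C\sqrt{N_BH}=o(N_B),
$$

which is impossible. We next find where the broken phase ends.

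### B. Critical atom numbers

From now on we assume the conditions of (iii), with $\mu_0>s_*$. The bosons are neutrally buoyant on the surface $\Sigma$ where $s(\mathbf r)=s_*$. Its axial radius is $r_*=R\sqrt{1-s_*/\mu_0}$.

The function $w_0(X)=w(X,s_*)$ has exactly two zeros, the Fermi phase $X_F$ and the Bose phase $X_B$. Their planar interface tension is

$$
\sigma=\inf\,2\int_{X_F}^{X_B}\sqrt{w_0}\,|dX|>0,\tag{13}
$$

where the infimum is over paths. It does not depend on the size of the trap. We define a thickness and an order parameter by

$$
h=\Big[\frac{24\sigma}{\chi\,(m_F\omega_z^2r_*)^2}\Big]^{1/3}\propto R^{2/3},\qquad
D=\frac{\big|\int\mathbf r\,n_B\,d\mathbf r\big|}{N_Br_*}.\tag{14}
$$

The following statements hold for every sequence of ground states in the large-trap limit with $N_B/N_c\to\theta\in(0,\infty)$.

**Spherical trap ($\Lambda=1$).** The critical number is

$$
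\boxed{N_c=4\pi n_*r_*^2h\ \propto\ N_F^{8/9}.}\tag{15}
$$

For $\theta<1$ the bosons form a single spherical cap of thickness $h$ covering the fraction $\theta$ of $\Sigma$. For $\theta\ge1$ they form a shell of thickness $\theta h$. Moreover,

$$
D\to\max(1-\theta,0),\qquad
\frac{H}{4\pi\sigma r_*^2}\to\begin{cases}3\theta,&\theta\le1,\\2+\theta^3,&\theta\ge1.\end{cases}\tag{16}
$$

**Cigar-shaped trap ($\Lambda>1$).** The critical number is

$$
\boxed{N_c=3\pi n_*h\Big[\frac{(\sqrt2-1)\,h\,r_*^2}{\Lambda^2(\Lambda^2-1)}\Big]^{2/3}\ \propto\ N_F^{22/27}.}\tag{17}
$$

For $\theta<1$ the bosons form one disk of thickness $h$ at one pole of $\Sigma$, and $D\to1$. For $\theta>1$ they form two equal disks at the two poles, and $D\to0$.

The shapes are meant up to $o(N_B)$ bosons. The next three subsections derive these statements.

### C. Reduction to a sharp interface

We use the geodesic-distance method of the gradient theory of phase transitions [11,12]. The cigar-shaped trap requires explicit errors, because its threshold is decided by a subleading term of $H$.

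Put $\varepsilon=R^{-1/3}$ and $A=N_B/(n_*h)$. Near $\Sigma$ write $\mathbf r=\mathbf p+(h\zeta/2)\hat{\mathbf n}$, with $\mathbf p\in\Sigma$ and $\hat{\mathbf n}$ the normal. The *layer* is the region $|\zeta|\le K$, with $K$ a large constant. In it, metric factors equal $1+O(\varepsilon)$ and $t\equiv s-s_*=O(\varepsilon)$. Evaluating $|\nabla U|$ on $\Sigma$ gives

$$
\tfrac12\chi t^2=\frac{3\sigma}{h}(1+q)\zeta^2+O(\varepsilon^3),\qquad q=q_0\rho^2,\quad q_0=\frac{\Lambda^2(\Lambda^2-1)}{r_*^2}.\tag{18}
$$

Let $d$ be the distance from $X$ to the nearer zero of $w_0$. By Eq. (8) and (iii), $w_0$ is comparable to $d^2$ near its zeros. It grows faster than $|X|^2$ at infinity, so $w_0\ge cd^2$ everywhere. Furthermore,

$$
w-w_0=-t\,[\lambda n_B+n_F-\nu(s_*)]+O(t^2),
$$

and the bracket vanishes at both zeros by Eq. (9). In the layer, therefore,

$$
|w-w_0|\le C(\varepsilon\sqrt{w_0}+\varepsilon w_0+\varepsilon^2).\tag{19}
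$$

Let $\psi(X)$ be the distance from $X_F$ in the metric of Eq. (13), and let $\bar\psi=\min(\psi,\sigma-\psi)_+$. Then $|\nabla_X\psi|\le2\sqrt{w_0}$. Comparison with straight paths near the zeros, together with $\bar\psi\le\sigma/2$, gives $\bar\psi\le Cw_0$.

*Upper bound.* Let $\Omega$ be a region in the layer with volume $O(hA)$. Suppose its boundary is smooth, has area $O(A)$, and has a tubular neighborhood of width $ch$. Then there is a state with the correct $N$, with $n_*|\Omega|+O(\varepsilon hA)$ bosons, and with

$$
H\le\sigma|\partial\Omega|+\int_\Omega\tfrac12\chi t^2\,d\mathbf r+O(\varepsilon A\ln R+R).\tag{20}
$$

To construct it, use the background outside $\Omega$. Inside, take $n_F=0$ and $n_B=n_*+\lambda t/\mu_B'(n_*)$, so that $w=\chi t^2/2+O(\varepsilon^3)$.

For the wall, take a path $Y$ of weighted length at most $\sigma+\varepsilon$, parametrized by $|Y'|=\sqrt{w_0}$. The weighted length $l$ traveled satisfies $l-\varepsilon\le\psi(Y)\le l$, so

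$$
l'=2w_0\ge c\min(l-\varepsilon,\sigma-l).
$$

The passage from $l=2\varepsilon$ to $l=\sigma-\varepsilon$ therefore takes a distance $O(\ln R)$ and costs at most $\sigma$ per unit area. Its ends are within $O(\sqrt\varepsilon)$ of the zeros and are joined to them linearly at cost $O(\varepsilon)$. Matching to the position-dependent bulk values requires corrections $O(\varepsilon)$, which cost $O(\varepsilon\ln R)$ per unit area.

By Eq. (9), the error in $N$ is $O(\varepsilon hA)$. Removing it costs $O(\varepsilon A+R)$, since $A\lesssim R^2$. This proves Eq. (20). In the applications, a relative change $O(\varepsilon)$ in the size of $\Omega$ makes $N_B$ exact within the same error. In particular, the ground state has $H=O(A)$.

*Lower bound.* Fix $\beta\ge1$ and set

$$
G=w-\frac{3\sigma\beta}{h}\frac{n_B}{n_*},\qquad \Gamma=\tfrac12\chi t^2-\frac{3\sigma\beta}{h}-C_1\varepsilon^3 .
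$$

Outside the layer $W-W_*\ge cK^2\varepsilon^2$, so $G\ge\varepsilon^2n_B$ if $K$ is large.

Inside the layer define $\varphi=\Phi(\psi(X))\in[0,1]$ by

$$
\Phi(0)=0,\qquad \tilde\sigma\,\Phi'=\big(1-J\varepsilon/\sqrt{\bar\psi}\big)_+ .
$$

Here $J$ is a large constant, and $\tilde\sigma=\sigma-O(\varepsilon)$ is fixed by $\Phi(\sigma)=1$. Then

$$
|\nabla X|^2+G\ge\tilde\sigma|\nabla\varphi|+\Gamma\varphi.\tag{21}
$$

There are three cases to check.

- Where $\varphi=0$, $X$ is close to $X_F$. There $W-W_*\ge c$, so $G\ge0$.
- Where $\varphi=1$, $X$ is bounded away from $X_F$. Near $X_B$, the quadratic expansion of $W$ gives $G\ge\Gamma$ for large $C_1$. Elsewhere $G\ge c$.
- Where $0<\varphi<1$, we have $\bar\psi>J^2\varepsilon^2$. Equation (19) and $\bar\psi\le Cw_0$ give $G-\Gamma\varphi\ge w_0(1-J\varepsilon/\sqrt{\bar\psi})\ge w_0(\tilde\sigma\Phi')^2$ for large $J$. The arithmetic-geometric mean inequality then gives Eq. (21).

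The function $\varphi$ follows the Bose density:

$$
|n_B/n_*-\varphi|+\varphi(1-\varphi)\le C\big(w+\sqrt{n_Bw}+\varepsilon n_B\big).\tag{22}
$$

Indeed, near $X_F$ we have $n_B\le Cw$, and $\varphi\le Cw_0\le Cw$ wherever $\varphi>0$. Near $X_B$ the left side is at most $Cd\le C(\sqrt w+\varepsilon)$. Elsewhere $w\ge c(1+n_B)$. Since $H=O(\varepsilon^2N_B)$, the integral of Eq. (22) over the layer is $O(\varepsilon N_B)$.

Let $N_{\rm out}$ be the number of bosons outside the layer. Integrating Eq. (21) and using Eq. (18), we obtain

$$
H-3\sigma\beta A\ge\sigma I+\varepsilon^2N_{\rm out}-O(\varepsilon A),\tag{23}
$$

$$
I=\int_\Sigma dS\int_{-K}^Kd\zeta\,\Big\{\sqrt{\varphi_\zeta^2+\tfrac{h^2}4|\nabla_\Sigma\varphi|^2}+\tfrac32\big[(1+q)\zeta^2-\beta\big]\varphi\Big\}.\tag{24}
$$

Bosons at $r>2R$ do not affect the limit of $D$, because $w\ge cn_Br^2/R^2$ there.

### D. Spherical trap

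Here $q=0$, the area of $\Sigma$ is $S=4\pi r_*^2$, and $A/S\to\theta$. In Eq. (20), a cap of thickness $h$ with a rounded rim has energy $3\theta\sigma S+o(S)$, and a shell of thickness $\theta h$ has energy $(2+\theta^3)\sigma S+o(S)$.

For the lower bound take $\beta=\max(1,\theta^2)$ and drop $\nabla_\Sigma\varphi$. By the coarea formula, the integral along each normal is the average over $0<l<1$ of

$$
j=\#\{\text{end points of }E_l\text{ in }(-K,K)\}+\tfrac32\int_{E_l}(\zeta^2-\beta)\,d\zeta,
$$

where $E_l=\{\zeta:\varphi>l\}$. An empty set has $j=0$. A nonempty set with fewer than two such end points is an interval reaching $\pm K$, and has $j\ge1$ when $K\ge2\sqrt\beta$. Any other set, of length $2k$, has

$$
j\ge2+k^3-3\beta k=2-2\beta^{3/2}+(k-\sqrt\beta)^2(k+2\sqrt\beta).\tag{25}
$$

With Eq. (23), this matches the upper bounds and proves the energy in Eq. (16).

Because the bounds match, $N_{\rm out}=o(N_B)$, and $k$ must approach a minimizing value for all but a vanishing fraction of the pairs $(\mathbf p,l)$. These values are $0$ and $1$ for $\theta\le1$, and $\theta$ for $\theta>1$. Since $\int_0^1|1_{E_l}-\varphi|\,dl=2\varphi(1-\varphi)$, Eq. (22) gives the same conclusion for the column number

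$$
\mathcal N(\mathbf p)=\frac1{n_*hr_*^2}\int_0^\infty n_Br^2\,dr,
$$

whose angular mean tends to $\theta$. For $\theta\ge1$ this is a uniform shell. For $\theta<1$, the fraction $\theta$ of the directions is covered and the rest is empty, so the ground state is not radial.

The shape of the covered region follows from two-point rearrangement [13], applied to the two components in opposite senses as in Ref. [14]. Take a plane through the origin and one of its half-spaces. Let $u_1\ge u_2$ be the values of $\sqrt{n_B}$ at a point of the half-space and at its mirror image, and let $v_1\le v_2$ be those of $\sqrt{n_F}$. Assign $(u_1,v_1)$ to the point and $(u_2,v_2)$ to its image.

This does not increase the inter-species energy and leaves the other terms unchanged. The new state is therefore a ground state and satisfies the Euler-Lagrange equations. Subtracting the Bose equation at mirror points gives

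$$
\Big[-\frac{\hbar^2\nabla^2}{2m_B}+V_{\rm eff}\Big](u_1-u_2)=g(v_2^2-v_1^2)u_2\ge0,
$$

with $V_{\rm eff}$ locally bounded. By the strong maximum principle, $u_1-u_2$ is either identically zero or strictly positive in the half-space.

In the original state, the difference of $n_B$ at mirror points thus has a single sign. This must be the sign of the component of the Bose center of mass normal to the plane. Any two points at the same radius are mirror images in such a plane, so $n_B$ is a decreasing function of the angle from the center-of-mass direction. The covered region is therefore one cap. A cap of area $\theta S$ has its centroid at radius $(1-\theta)r_*$, which completes Eq. (16).

### E. Cigar-shaped trap

Now $A\propto R^{16/9}$. We take $\beta=1$ and determine $H-3\sigma A$, which is of order $R^{14/9}$. The errors in Eqs. (20) and (23) are $O(R^{13/9}\ln R)$ and can be neglected.

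Let $Z$ be the odd function with $Z(\zeta)=(3\zeta-\zeta^3)/2$ on $[0,1]$, $Z=(2+3\zeta-\zeta^3)/4$ on $[1,2]$, and $Z=0$ beyond. Define the line tension

$$
\tau=\sigma h\int_0^1\sqrt{1-Z^2}\,d\zeta=\frac{3\sqrt3}{8}\sigma h.\tag{26}
$$

The integral follows from $\zeta=2\sin\vartheta$, for which $Z=\sin3\vartheta$.

As a trial region take a disk $|\zeta|<T(\xi)$ centered on a pole. Here $\xi$ is the distance from the rim in units of $h/2$, and

$$
T'=\sqrt{1-Z(T)^2}\,/Z(T),\qquad T(0)=0 .
$$

The rim is smooth, and $T\to1$ exponentially, so $T$ can be smoothly set to $1$ in the inner half of the disk. The contribution to $H-3\sigma A$ per unit area is

$$
2\sigma\big[\sqrt{1+T'^2}-Z(T)\big]+\sigma qT^3 .
$$

The bracket equals $T'\sqrt{1-Z^2}$, so the first term integrates to $\tau$ per unit length of rim. Disks of areas $A_1$ and $A_2=A-A_1$ at the two poles thus give $H-3\sigma A\le\mathcal E+o(R^{14/9})$, with

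$$
\mathcal E(A_1,A_2)=\sum_{i=1}^2\Big[2\tau\sqrt{\pi A_i}+\frac{\sigma q_0A_i^2}{2\pi}\Big].\tag{27}
$$

We now show that no state does better. The square root in Eq. (24) is at least $-Z\varphi_\zeta+\mathcal M$, where

$$
\mathcal M=\max\Big\{\tfrac h2\sqrt{1-Z^2}\,|\nabla_\Sigma\varphi|,\ (1-|Z|)\,|\varphi_\zeta|\Big\}.
$$

Integrating $-Z\varphi_\zeta$ by parts gives

$$
I\ge\int dS\,d\zeta\,\Big[\mathcal M+\tfrac32q\zeta^2\varphi+\tfrac34(\zeta^2-1)_+\varphi\Big].\tag{28}
$$

All terms are nonnegative. By the upper bound each is $O(R^{14/9})$, and $N_{\rm out}=o(N_B)$.

Measure distances along $\Sigma$ in units of $R^{8/9}$. The integrals of $\sqrt{1-Z^2}\,|\nabla_\Sigma\varphi|$ and $\rho^2\zeta^2\varphi$ are then bounded, while those of $(1-|Z|)|\varphi_\zeta|$ and $(\zeta^2-1)_+\varphi$ are $O(R^{-2/9})$. By compactness of functions of bounded variation, a subsequence converges locally in $L^1$ around each pole. The limit is independent of $\zeta$ for $|\zeta|<1$ and vanishes for $|\zeta|>1$. By Eq. (22), it takes only the values $0$ and $1$.

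No bosons escape to large rescaled $\rho$. The bound on $\rho^2\zeta^2\varphi$ controls the part with $|\zeta|>1/2$, and the bound on $\varphi_\zeta$ extends this control to $|\zeta|\le1/2$.

The limit therefore consists of two planar sets whose areas, in the original units, add up to $A$. By lower semicontinuity, Eq. (28) bounds $\sigma I$ below by $\tau$ times their perimeter plus the integral of $\sigma q_0\rho^2$ over them, up to $o(R^{14/9})$. At given areas, centered disks uniquely minimize this sum. The ground state must therefore consist of disks that minimize Eq. (27).

With $x=\sqrt{A_1A_2}\in[0,A/2]$,

$$
\mathcal E=2\tau\sqrt{\pi(A+2x)}+\frac{\sigma q_0}{2\pi}(A^2-2x^2).
$$

This is strictly concave in $x$, so the minimum is either one disk ($x=0$) or two equal disks ($x=A/2$). One disk has the lower energy exactly when

$$
A^{3/2}<\frac{8\pi^{3/2}(\sqrt2-1)\,\tau}{\sigma q_0}.
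$$

With Eq. (26) and $N_B=n_*hA$, this is $N_B<N_c$, with $N_c$ given by Eq. (17).

### F. The $^7$Li-$^6$Li mixture

For equal trap frequencies $\lambda=7/6$, and for every $a_F\ne0$

$$
\Pi(\infty)=\frac{2\eta_Bm_F}{(3\pi^2)^{2/3}\eta_Fm_B\lambda^{5/3}}\simeq1.63 .
$$

For finite $a_B$ we have $\Pi(0)=0$. For $a_B=\infty$ and finite $a_F$ we have $\Pi(0)\simeq0.65$. A neutrally buoyant Bose phase thus exists along the whole crossover, except when $a_F=0$ or both gases are unitary. For $a_F=0$, $\Pi<1$ at all densities and a pure Bose phase always sinks. This is consistent with Ref. [7], where the position swap appeared on increasing $|a_F|$.

The demixing condition (i) reads $a_B<(91/72)\,a_{BF}$. Equations (15)–(17) hold for $a_B\le(91/144)\,a_{BF}$, every $a_F<0$ including unitarity, and $\mu_0>s_*$. This range of couplings contains the values $a_B=500a_0$ and $a_{BF}=1000a_0,\ 1500a_0$ used in Ref. [7].

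For $\lambda=7/6$, $k_Fa_{BF}$ on $\Sigma$ is not small, so the mean-field inter-species term of Eq. (1) is only approximate. A weaker trap for the bosons removes this difficulty. For small $\lambda$ and unitary fermions, Eqs. (9) and (12) give

$$
k_Fa_B\simeq\frac{3\pi}{10}\eta_F\lambda^2\frac{m_B}{m_F},\qquad \chi\simeq\frac{\lambda^2}{5g_B}.
$$

At fixed $g_B/\lambda g$, both $k_Fa_{BF}\propto\lambda$ and $a_{BF}n_*^{1/3}\propto\lambda^{2/3}$ are then small.

## IV. SUMMARY

We have derived conditions for demixing and position swapping of minority bosons in the crossover model of Ref. [7], and have located the boundary of the symmetry-broken phase in large traps. In a spherical trap the ground state is a cap, which a radial calculation cannot represent. It closes continuously into a shell at $N_c\propto N_F^{8/9}$. In a cigar-shaped trap a single disk at one pole gives way discontinuously to two equal disks at $N_c\propto N_F^{22/27}$. The interactions enter Eqs. (15) and (17) only through the bulk quantities $n_*$, $s_*$, $\chi$ and the planar tension $\sigma$.

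These are results for the density functional (1), not for the underlying many-body problem. They are asymptotic, with expansion parameters as large as $N_F^{-1/9}$ and $N_F^{-2/27}$, so they do not decide the symmetry at the particular atom numbers simulated in Ref. [7]. Above $N_c$ we have shown that the asymmetry vanishes in the limit, but not that it is exactly zero at finite size. The case of minority fermions is not treated.
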